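# Highest Payoffs in Repeated Communication with Private Lying Cost: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

I give a short, self-contained characterization of a patient sender's highest equilibrium payoffs in the repeated communication game of Pei (2020a). Theorem 1 of that paper makes three claims. I prove two of them as stated: the payoff bound for the highest-cost type, and the existence of sequential equilibria that approach a payoff vector $v^*$. The remaining claim, that $v^*$ bounds the other types' payoffs, is *false* whenever there are at least two types. I prove it for all equilibria in which receivers never take the high action against the sender's recommendation, and I find the exact bound for unrestricted equilibria. One construction attains both bounds. In it, the types' strategies average to independent coin tosses, so no reputation dynamics need to be tracked.

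## 1 Introduction

An expert who advises many clients in turn would like to lie just often enough that his advice is still followed, as in Kamenica and Gentzkow (2011). Repetition alone does not let him profit from this. If he is willing to randomize, he earns no more than he would by telling the truth. Pei (2020a) shows that private information about the cost of lying changes this conclusion, and his main theorem gives a formula $v_j^*$ for each type's highest equilibrium payoff.

That theorem cannot be proved exactly as printed. Its upper bound overlooks equilibria in which the two messages sometimes *exchange meanings*. Such an exchange makes the sender lie more often without making him less persuasive, which widens the advantage of a low lying cost. Theorem 1 below shows that $v^*$ is the exact bound when these exchanges are excluded, and gives the larger exact bound when they are allowed.

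The original upper bound uses an induction on the support of beliefs, an entropy estimate, and a continuity argument for a relaxed program. I replace these with a one-period recursion and a variance calculation.

The main simplification is in the equilibrium construction. The original specifies a law of motion for the sender's reputation, two classes of learning histories, a rebounding phase and an absorbing phase. Its verification takes four lemmas, plus one imported from a companion paper. I start instead from the behavior that receivers should face, namely independent tosses of the coin that makes them just willing to trust the sender. I then divide this distribution among the types. The lower-cost types take only typical sequences of tosses, and the highest-cost type takes what is left. The receivers' incentives hold by construction, and a single identity gives all types the incentive to randomize. The tools are the Cauchy–Schwarz inequality, Kolmogorov's maximal inequality, summation by parts and the one-shot deviation principle.

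**Related Literature:** The closest work is Pei (2020a) and its companion on trust games, Pei (2020b). I take from them the division of the upper bound into two kinds of constraints, and the idea of charging the sender's choices to an account that is settled after learning stops. All my comparisons refer to the June 2020 arXiv version. I have seen only the abstract of the journal version, Pei (2023), which concerns conditions for attaining the commitment payoff, and I make no claim about its statements or proofs.

Proposition 1 is due to Pei, and its proof builds on Fudenberg, Kreps and Maskin (1990). Proposition 2 takes the place of the learning bounds of Fudenberg and Levine (1992) and Gossner (2011). Lemma A.1 is a version of a lemma of Fudenberg and Maskin (1991), which I reprove.

Dividing a distribution among types is the splitting idea of Aumann and Maschler (1995). Frequency tests and quotas appear in Radner (1985) and Jackson and Sonnenschein (2007). Pei (2020c) conditions a commitment type's i.i.d. play on a set of well-behaved paths in order to construct a deviation. Here the conditioned distribution is an equilibrium strategy, and a rational type supplies the remainder.

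## 2 Model

The game is that of Pei (2020a). A sender with discount factor $\delta\in(0,1)$ meets a new receiver in each period $t=0,1,\dots$. He observes an i.i.d. state $\omega_t\in\{h,l\}$, where $\Pr(\omega_t=h)=p\in(0,1/2)$, and sends a message $m_t\in\{h,l\}$. The receiver sees $m_t$ and the public history $h^t=(\omega_i,m_i,a_i)_{i<t}$, and chooses $a_t\in\{H,L\}$. There is no public randomization.

Action $L$ gives the receiver $0$. Action $H$ gives her $1$ in state $h$ and $-1$ in state $l$. The sender maximizes the expected discounted average of
$$\mathbf 1\{a_t=H\}-c\,\mathbf 1\{m_t\neq\omega_t\}.$$
His cost $c$ is private, constant over time and independent of the states. It equals $c_j$ with probability $\pi_j>0$, where $1>c_1>\dots>c_n\ge 0$.

In a *Bayesian Nash equilibrium* (BNE), each type's strategy is optimal against the receivers' strategy, and receivers best reply on the equilibrium path. A *sequential equilibrium* requires optimality at every information set. Its strategies and beliefs must also be a pointwise limit of completely mixed strategies and the beliefs they induce.

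I call an equilibrium *literal* if, on the equilibrium path, message $l$ is always followed by action $L$. Receivers in a literal equilibrium may distrust the sender, but they never take the high action when he recommends the low one.

## 3 Results

### 3.1 Highest Equilibrium Payoff

Let
$$y^*\equiv\frac{p}{2p+c_1(1-2p)},\qquad \bar y\equiv\frac{p}{\max\{c_1,\;p(1+c_1)\}},$$
and define payoff vectors $v^*$ and $\bar v$ by
$$v_j^*\equiv p+(c_1-c_j)\,y^*,\qquad \bar v_j\equiv p+(c_1-c_j)\,\bar y. \tag{3.1}$$
The vector $v^*$ is the one in Pei (2020a). Distances are in the maximum norm throughout.

**Theorem 1.** *For every $\delta$, type $c_1$'s payoff is at most $p=v_1^*=\bar v_1$ in every BNE. For every $\varepsilon>0$, the following hold for all $\delta$ close enough to $1$:*

1. *Each type $c_j$ obtains at most $\bar v_j+\varepsilon$ in every BNE, and at most $v_j^*+\varepsilon$ in every literal BNE.*
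2. *Some sequential equilibrium gives the sender a payoff within $\varepsilon$ of $\bar v$, and some literal sequential equilibrium gives him a payoff within $\varepsilon$ of $v^*$.*

### 3.2 Comparison with the Original Statement

Theorem 1 contains Pei's bound for type $c_1$ and his existence claim, with no added assumption. His remaining claim is that $v_j^*+\varepsilon$ bounds type $c_j$'s payoff in *every* BNE when $\delta$ is close to $1$.

**Corollary 1.** *Suppose $n\ge2$. There is $\varepsilon>0$ such that, for all $\delta$ close enough to $1$, some sequential equilibrium gives every type $c_j$ with $j\geq 2$ more than $v_j^*+\varepsilon$.*

*Proof of Corollary 1:* The denominator of $y^*$ exceeds $c_1$ by $2p(1-c_1)>0$. It exceeds $p(1+c_1)$ by $p(1-c_1)+c_1(1-2p)>0$. Hence $\bar y>y^*$, and statement 2 applies. ∎

The error is in Lemma 4.1 of Pei (2020a), which asserts without proof that $v_j^*$ is the value of a static program. That program maximizes type $c_j$'s payoff, subject to receivers best replying and type $c_1$ earning at most $p$.

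For an example, take $p=1/3$, $c_1=1/2$ and $c_2=0$, so that $v_2^*=8/15$. Let the sender send $l$ in state $h$, and each message with probability $1/2$ in state $l$. Playing $H$ exactly after message $l$ is then a best reply. Action $H$ and a lie each have probability $2/3$. Type $c_1$ therefore earns $1/3=p$, while type $c_2$ earns $2/3>8/15$.

## 4 Proof of Theorem 1

Section 4.1 derives the upper bounds from linear constraints on two frequencies. Sections 4.2 and 4.3 establish those constraints. Section 4.4 and Appendix A construct the equilibria.

### 4.1 Payoff Upper Bound: Constraints on Two Frequencies

Let $f_t\equiv(\mathbf 1\{a_t=H\},\mathbf 1\{m_t\ne\omega_t\})$ and $u_j(x,y)\equiv x-c_jy$. The *frequency vector* of a sender's strategy is the expectation of $\sum_t(1-\delta)\delta^tf_t$. Fix a BNE, and let $(x_j,y_j)$ be the frequency vector of type $c_j$'s strategy. His payoff is $u_j(x_j,y_j)$.

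I will show that
$$x_j-c_1y_j\le p \tag{4.1}$$
and
$$x_j+\beta y_j\le\gamma+(1+\beta)\sqrt{(1-\delta)/\pi_j} \tag{4.2}$$
for the following pairs $(\beta,\gamma)$:

| Equilibria | $\beta$ | $\gamma$ | $(\gamma-p)/(c_1+\beta)$ |
|---|---|---|---|
| all | $0$ | $2p$ | $p/c_1$ |
| all | $1$ | $1+p$ | $1/(1+c_1)$ |
| literal | $\frac{2p}{1-2p}$ | $\frac{2p(1-p)}{1-2p}$ | $y^*$ |

For $j\ge2$ we have $c_1>0$, and $\theta\equiv(c_1-c_j)/(c_1+\beta)$ lies in $(0,1]$. Adding $1-\theta$ times (4.1) to $\theta$ times (4.2) gives
$$x_j-c_jy_j\le p+(c_1-c_j)\frac{\gamma-p}{c_1+\beta}+(1+\beta)\sqrt{(1-\delta)/\pi_j}.$$
Since $\bar y=\min\{p/c_1,\,1/(1+c_1)\}$, statement 1 follows.

Both constraints rest on one observation about an on-path history $h^t$. Let $q(\omega,m)$ be the probability of $(\omega_t,m_t)=(\omega,m)$ given $h^t$. Call a message *persuasive* if it is sent with positive probability and is followed by $H$ with positive probability. The receiver's optimality implies
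$$q(h,m)\ge q(l,m)\ \text{ if $m$ is persuasive},\qquad q(h,m)\le q(l,m)\ \text{ otherwise}. \tag{4.3}$$
Since $p<1-p$, *some message with $q(l,m)>0$ is not persuasive*.

### 4.2 Necessity of Constraint (4.1)

Type $c_1$ earns $x_j-c_1y_j$ by imitating type $c_j$. The next proposition therefore gives both (4.1) and the first sentence of Theorem 1.

**Proposition 1.** *Type $c_1$'s payoff is at most $p$ in every BNE.*

*Proof of Proposition 1:* Let $V_j(h^t)$ be type $c_j$'s optimal continuation payoff against the receivers' strategy, and let $V_j(h^t,\omega)$ be this payoff after he sees the state. Both are weakly decreasing in his cost. At histories that he reaches with positive probability, the messages he sends attain these values.

For each on-path $h^t$, let $i(h^t)$ index the highest-cost type who reaches $h^t$ with positive probability. Let $M$ be the supremum of $V_{i(h^t)}(h^t)$ over on-path histories. Fix one such history and write $i=i(h^t)$.

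In state $h$, type $c_i$ is still the highest-cost type at every successor history that he reaches. Hence $V_i(h^t,h)\le(1-\delta)+\delta M$.

In state $l$, take a message $m$ with $q(l,m)>0$ that is not persuasive. Let $c_k$ be the highest-cost type who reaches the on-path history $h^{t+1}=(h^t,(l,m,L))$. Then $c_k\le c_i$, and sending $m$ is optimal for type $c_k$ and gives him a stage payoff of at most $0$. Hence
$$V_i(h^t,l)\le V_k(h^t,l)\le\delta V_k(h^{t+1})\le\delta M.$$

Averaging over states and taking the supremum gives $M\le(1-\delta)p+\delta M$. Thus $V_1(h^0)\le M\le p$. ∎

### 4.3 Necessity of Constraint (4.2)

**Proposition 2.** *Every BNE satisfies (4.2) for the first two rows of the table. Every literal BNE also satisfies it for the third.*

*Proof of Proposition 2:* Expectations are taken under the equilibrium distribution, including the draw of the type. At an on-path history, let $(x,y)=\mathbb E[f_t\mid h^t]$, so that $y=q(h,l)+q(l,h)$. At most one message is persuasive, so (4.3) gives $x\le2p$. It also gives the following:

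- If $h$ is persuasive, then $y\le q(h,l)+q(h,h)=p$.
- If neither message is persuasive, then $x=0$ and $y\le q(l,l)+q(l,h)=1-p$.
- If $l$ is persuasive, then $x+y\le 2q(h,l)+q(l,l)+q(l,h)\le1+p$.

The points $(2p,p)$ and $(0,1-p)$ satisfy $x+\beta y\le\gamma$ for all three rows, and the last case does not occur in a literal BNE. So for each applicable row, $\phi_t\equiv(1,\beta)\cdot f_t$ satisfies $\mathbb E[\phi_t\mid h^t]\le\gamma$.

Let $N\equiv\sum_t(1-\delta)\delta^t(\phi_t-\mathbb E[\phi_t\mid h^t])$. Its terms are martingale differences, so
$$\mathbb E[N^2]\le(1+\beta)^2\sum_t(1-\delta)^2\delta^{2t}\le(1+\beta)^2(1-\delta).$$
The Cauchy–Schwarz inequality now gives
$$x_j+\beta y_j-\gamma\le\mathbb E[N\mid c=c_j]\le\sqrt{\mathbb E[N^2]/\pi_j},$$
which implies (4.2). ∎

### 4.4 Tightness of the Bounds: Equilibrium Construction

Let $\rho\equiv p/(1-p)$. For $s\in\{h,l\}$ and $r\in\{0,\rho,1\}$, *mode* $(s,r)$ is the following stage-game behavior:

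- In state $h$ the sender sends $s$. In state $l$ he sends $s$ with probability $r$, and the other message otherwise.
- The receiver plays $H$ if the message is $s$ and $r<1$. Otherwise she plays $L$.

The receiver best replies in every mode. After message $s$, her posterior on state $h$ is $1$, $1/2$ or $p$ for $r=0$, $\rho$ or $1$, respectively. The other message, if it is sent, reveals state $l$.

The *mode vectors*, that is, the expectations of $f_t$, are:

| | $r=0$ | $r=\rho$ | $r=1$ |
|---|---|---|---|
| $s=h$ | $(p,0)$ | $(2p,p)$ | $(0,1-p)$ |
| $s=l$ | $(p,1)$ | $(2p,1-p)$ | $(0,p)$ |

I call the four modes other than $(l,0)$ and $(l,\rho)$ *literal*.

**Proposition 3.** *Let $\hat z$ be a convex combination of mode vectors with $u_1(\hat z)=p$. For every $\varepsilon>0$ and all $\delta$ close enough to $1$, some sequential equilibrium gives each type $c_j$ a payoff within $\varepsilon$ of $u_j(\hat z)$. If the combination uses only literal modes, the equilibrium is literal.*

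To obtain statement 2, take $\hat z=(p+c_1y,\,y)$, for which $u_j(\hat z)=p+(c_1-c_j)y$.

- For $y=y^*$, this point lies on the segment from $(2p,p)$ to $(0,1-p)$, and both modes are literal.
- For $y=\bar y$ and $c_1\ge\rho$, it equals $(2p,p/c_1)$ and lies on the segment from $(2p,p)$ to $(2p,1-p)$.
- For $y=\bar y$ and $c_1<\rho$, we have $y=1/(1+c_1)$, and it lies on the segment from $(2p,1-p)$ to $(p,1)$.

Appendix A proves Proposition 3. Play follows a fixed schedule of modes until a deadline, or until the sender's randomizations fail a frequency test. A settlement then cancels whatever he gained or lost from their outcomes, so his choices matter only through the date at which the schedule stops. Type $c_1$ is indifferent about that date. The other types want it to be late, and they never fail the test.

## 5 Conclusion

A patient sender's highest payoff vector is $\bar v$ among all equilibria and $v^*$ among literal ones. As $c_1\to1$, both $\bar v_j$ and $v_j^*$ tend to the commitment payoff $p(2-c_j)$. Pei's foundation for the commitment assumption in Bayesian persuasion therefore survives the correction. I have not revisited his other theorems, on equilibrium behavior and on ethical types.

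## A Proof of Proposition 3

### A.1 Schedules & Constants

The following lemma replaces public randomization.

**Lemma A.1.** *Let $z=\sum_{k=1}^K\lambda_kz^k$ be a convex combination of mode vectors, with every $\lambda_k\ge b\equiv(1-\delta)/\delta$. There is a sequence $k_0,k_1,\dots$, called a schedule for $z$, whose continuation averages $z_t\equiv\sum_{i\ge t}(1-\delta)\delta^{i-t}z^{k_i}$ satisfy $z_0=z$ and $\|z_t-z\|\le Kb$ for all $t$.*

*Proof of Lemma A.1:* Start from $\lambda^0=\lambda$. Given a probability vector $\lambda^t$, choose $k_t$ with $\lambda^t_{k_t}\ge\lambda_{k_t}$, and set
$$\lambda_k^{t+1}=\big(\lambda_k^t-(1-\delta)\mathbf 1\{k=k_t\}\big)/\delta.$$
These weights sum to one. The chosen weight is at least $\lambda_{k_t}-b$, and the others do not fall. By induction, $\lambda_k^t\ge\lambda_k-b\ge0$ for all $k$ and $t$. Iterating the recursion gives $z_t=\sum_k\lambda_k^tz^k$. The bound follows because mode vectors lie in $[0,1]^2$. ∎

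The vectors of the pure modes $(h,0)$, $(h,1)$ and $(l,1)$ span a nondegenerate triangle with centroid $g=(p/3,1/3)$. For $\kappa\in(0,1)$, let
$$z\equiv(1-\kappa)\hat z+\kappa g,\qquad w\equiv(1-\kappa)(p,0)+\kappa g.$$
The point $w$ lies in the interior of the triangle. If $\hat y$ is the second coordinate of $\hat z$, then
$$d_j\equiv u_j(z-w)=(1-\kappa)(c_1-c_j)\hat y\in[0,1],\qquad d_1=0. \tag{A.1}$$
Since $u_1(\hat z)=p>pc_n$, I can fix $\kappa<\varepsilon/3$ so small that
$$u_1(z)=u_1(w)>pc_n. \tag{A.2}$$

From now on $\delta$ is close to $1$, and $o(1)$ denotes a term that vanishes as $\delta\to1$, uniformly over histories. The weights that express $z$ in terms of modes do not depend on $\delta$. After dropping zero weights, Lemma A.1 gives a schedule for $z$ with continuation averages $z_t=z+o(1)$.

Let $T$ be the least integer with $\delta^T\le\kappa$, and let $R\equiv\sqrt{T/\pi_1}\ge1$. Since $T=O(1/(1-\delta))$,
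$$\delta^{-T}\le1/(\delta\kappa),\qquad(1-\delta)R=o(1). \tag{A.3}$$

### A.2 Dividing the Coin Tosses among Types

A *script* is a pair of lists in $\{0,1\}^T$, one for each $s\in\{h,l\}$. Let $Q$ be the distribution under which all entries are independent and equal $1$ with probability $\rho$. The *excess* of an initial segment of a list is its number of ones minus $\rho$ times its length. Let $G$ be the set of scripts in which every initial segment of both lists has excess in $[-R,R]$.

Kolmogorov's inequality states that partial sums $S_k$ of independent mean-zero variables satisfy $\Pr(\max_{k\le T}|S_k|>R)\le\operatorname{Var}(S_T)/R^2$. Applied to both lists, it gives
$$Q(G)\ge1-\frac{2T\rho(1-\rho)}{R^2}\ge1-\frac{\pi_1}{2}>1-\pi_1.$$
Therefore
$$Q_j\equiv Q(\cdot\mid G)\ \text{ for }j\ge2,\qquad Q_1\equiv\frac{Q-(1-\pi_1)\,Q(\cdot\mid G)}{\pi_1}$$
are probability distributions, $Q_1$ has full support, and
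$$\sum_j\pi_jQ_j=Q. \tag{A.4}$$

### A.3 Strategies & Continuation Values

All strategies ignore the receivers' past actions. Outside the punishment phase, each period has a mode, and the receiver follows it. A message is *admissible* if that mode sends it with positive probability in the current state. A history is *regular* if all of its messages were admissible.

**Main Phase:** Play begins with the schedule for $z$. When only one message is admissible, all types send it. Both messages are admissible only when the mode is $(s,\rho)$ for some $s$ and the state is $l$. I call such a period a *toss*, and record $\xi_t\equiv\mathbf 1\{m_t=s\}$ as the next entry of list $s$.

At a toss, type $c_j$ sends $s$ with the $Q_j$-probability that this entry is $1$, given the entries recorded so far in both lists. In other words, he behaves as if he had drawn a script from $Q_j$ in advance. The main phase consists of the periods $t<\tau$, where $\tau$ is the first date at which either $t=T$ or one of the recorded lists has excess outside $[-R,R]$.

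Before $\tau$, the recorded lists can always be completed to a script in $G$: append $0$ when the excess is nonnegative and $1$ otherwise. So every type's strategy is defined at every main-phase history. Moreover, starting from any such history, the strategy of a type $c_j$ with $j\ge2$ yields $\tau=T$ with probability one.

At a toss in mode $(s,\rho)$, sending $s$ rather than the other message changes $f_t$ by $e_s$, where $e_h=(1,1)$ and $e_l=(1,-1)$. Write $s_i$ for the value of $s$ in period $i$. For $t\le\tau$, define
$$D_t\equiv\sum_{\text{tosses }i<t}(1-\delta)\delta^i(\xi_i-\rho)\,e_{s_i},\qquad P_t\equiv z_t-\delta^{-t}D_t.$$
Up to date $\tau$, the excesses of both lists are at most $R+1$ in absolute value. The weights $(1-\delta)\delta^i$ are decreasing, so summation by parts on each list gives $\|D_t\|\le2(1-\delta)(R+1)$. By (A.3),
$$P_t=z+o(1)\qquad\text{for all }t\le\tau. \tag{A.5}$$

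**Settlement Phase:** By (A.5), the vector $P_\tau-(z-w)$ equals $w+o(1)$. It is therefore a convex combination of the triangle's three vertices, with weights bounded away from zero. From date $\tau$ on, all types and the receivers follow a schedule of these three pure modes for this vector. By Lemma A.1, all of its continuation averages are $w+o(1)$.

**Punishment Phase:** An inadmissible message starts a permanent punishment in the next period. Receivers play $L$ after message $l$, and play $H$ with probability $c_n$ after message $h$. Type $c_n$ sends $h$ in state $h$, and sends $h$ with probability $\rho$ in state $l$. All other types tell the truth.

### A.4 Incentive Constraints & Beliefs

**Sender's Incentives:** Each type faces a discounted dynamic program with bounded payoffs, so it suffices to rule out one-shot deviations.

In the punishment phase, messages do not affect future play. In state $h$ the truth is optimal. In state $l$ a lie gains $c_n-c_j\le0$, with equality for type $c_n$. All types therefore best reply, and each earns $pc_n$.

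Next, consider a main-phase history $h^t$ and any continuation strategy that uses only admissible messages. Suppose the current mode is $(s,\rho)$ and the strategy sends $s$ in state $l$ with probability $\alpha$. Then $\mathbb E[f_t\mid h^t]$ equals the mode vector plus $(1-p)(\alpha-\rho)e_s$, and $\mathbb E[D_{t+1}-D_t\mid h^t]$ is $(1-\delta)\delta^t$ times this same extra term. In a pure mode there is no extra term and $D_{t+1}=D_t$. In either case,
$$P_t=\mathbb E\big[(1-\delta)f_t+\delta P_{t+1}\,\big|\,h^t\big].$$
Iterate this equation up to $\tau\le T$, when the settlement delivers $P_\tau-(z-w)$. The strategy's continuation frequency vector is $P_t-\mathbb E[\delta^{\tau-t}\mid h^t]\,(z-w)$, so type $c_j$'s continuation payoff is
$$u_j(P_t)-d_j\,\mathbb E[\delta^{\tau-t}\mid h^t]. \tag{A.6}$$
By (A.1), type $c_1$ is indifferent among all such strategies. Every other type maximizes (A.6) by ensuring $\tau=T$, as his prescribed strategy does. Since state $l$ has positive probability, no type gains by deviating at a toss.

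It remains to consider inadmissible messages. At every regular history, each type's continuation frequency vector $F$ satisfies
$$u_j(F)\ge u_1(F)=u_1(z)+o(1).$$
This follows from (A.5) and (A.6) in the main phase, and from $u_1(w)=u_1(z)$ in the settlement phase. An inadmissible message thus gains at most $2(1-\delta)$ in the current period and loses at least $\delta\,(u_1(z)-pc_n)+o(1)$ afterwards. By (A.2), it is unprofitable when $\delta$ is close to $1$.

**Beliefs:** Fix $\delta$, and perturb the strategies as follows. At every information set, type $c_n$ and the receivers choose uniformly at random with probability $1/k$, and all other types do so with probability $2^{-k}$. Take the limit of the induced beliefs as $k\to\infty$, along a subsequence on which they converge at all of the countably many information sets.

The probabilities of past states and receiver actions are common to all types and cancel from Bayes' rule. At a regular history, the limit probability of type $c_j$ is proportional to $\pi_j$ times the $Q_j$-probability of the recorded entries. At an irregular history of length $t$, the messages have probability at least $(2k)^{-t}$ under type $c_n$, and at most $2^{-k}$ under any other type. The limit belief there puts probability one on $c_n$.

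**Receivers' Incentives:** In the punishment phase, the receiver believes that she faces type $c_n$. Her posterior on state $h$ is $1/2$ after message $h$ and $0$ after message $l$, so she best replies.

At a regular history in mode $(s,\rho)$, equation (A.4) implies that she expects message $s$ in state $l$ with probability
$$\frac{\sum_j\pi_j\,Q_j(\text{recorded entries, and the next entry of list $s$ is }1)}{\sum_j\pi_j\,Q_j(\text{recorded entries})}=\rho.$$
In a pure mode, all types follow the mode. She therefore always faces the mode's message distribution, and best replies after every message that has positive probability. The only zero-probability message is the one other than $s$ in mode $(s,1)$. There, every type's perturbed strategy is independent of the current state, so her posterior on state $h$ is $p<1/2$ and $L$ is optimal.

**Payoffs:** These strategies and beliefs form a sequential equilibrium. By (A.6) at $t=0$, type $c_j$ earns $u_j(z)-\delta^Td_j$, which is within $3\kappa<\varepsilon$ of $u_j(\hat z)$. If $\hat z$ uses only literal modes, then so does $z$, and receivers play $L$ after message $l$ in all three phases. ∎
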